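\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CONJ}[THM]{Conjecture}
\theoremstyle{remark}
\newtheorem*{REM}{Remark}
\numberwithin{equation}{section}
\newcommand{\nd}{\overline{\Delta}}
\newcommand{\cP}{\mathcal{P}}

\title[Sparse highly connected spanning subgraphs]{Nearly sharp bounds for sparse highly connected spanning subgraphs of dense digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an $n$-vertex digraph in which every vertex has at most $\Delta$ non-neighbours. Kang proved that if $D$ is strongly $k$-connected or strongly $k$-arc-connected, then so is some spanning subgraph with $kn+O(k\Delta+k^2)$ edges, and conjectured that $kn+k\Delta+O(k^2)$ edges suffice. We prove this conjecture for arc-connectivity, with the bound $kn+k\Delta+2k^2-k$, for all directed multigraphs.

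For vertex-connectivity we show that the worst-case number of edges is $kn+k\Delta+\frac18\max(2k-\Delta,0)^2+O(k+\Delta)$ whenever $n\ge 5k+\Delta+3$. In particular, every strongly $k$-connected tournament has a strongly $k$-connected spanning subgraph with at most $kn+k^2/2+O(k)$ edges, and the constant $1/2$ is best possible. The vertex version of the conjecture follows for $\Delta=O(k^2)$, but remains open in general.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many edges of a highly connected digraph must be kept if its connectivity is to be preserved? On $n$ vertices, strong $k$-connectivity and strong $k$-arc-connectivity both require at least $kn$ edges. In general about $2kn$ edges are enough and may be needed, by results of Mader~\cite{mader85} and Dalmazzo~\cite{dalmazzo}.

Tournaments do much better. Bang-Jensen, Huang, and Yeo~\cite{bhy} showed that $kn+136k^2$ edges suffice for arc-connectivity, and gave strongly $k$-connected tournaments in which $kn+\binom k2$ edges are needed. Bang-Jensen~\cite{bj} asked whether, for vertex-connectivity, $kn+g(k)$ edges suffice for some function $g$. Kang, Kim, Kim, and Suh~\cite{kkks} proved this with $g(k)=O(k^2\log(k+1))$. Kang then removed the logarithm and treated all dense digraphs. Write $\nd(D)$ for the largest number of non-neighbours of a vertex of $D$.

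\begin{THM}[Kang~\cite{kang}]\label{thm:old}
Let $D$ have $n$ vertices and $\nd(D)\le\Delta$. If $D$ is a strongly $k$-connected digraph, then it has a strongly $k$-connected spanning subgraph with at most $kn+800k(k+\Delta)$ edges. If $D$ is a strongly $k$-arc-connected directed multigraph, then it has a strongly $k$-arc-connected spanning subgraph with at most $kn+670k(k+\Delta)$ edges.
\end{THM}

For $k=1$ the sharp bound is $n+\Delta$~\cite{bhy}, and Kang proposed the following extension.

\begin{CONJ}[Kang~\cite{kang}]\label{conj}
The bounds in Theorem~\ref{thm:old} can be replaced by $kn+k\Delta+O(k^2)$, both {\rm(1)} for vertex-connectivity and {\rm(2)} for arc-connectivity.
\end{CONJ}

Two recent papers improve Theorem~\ref{thm:old} under additional hypotheses. A theorem of Zhou, Bang-Jensen, and Yan~\cite{zby} on split digraphs gives $kn+98k^2+38k+3$ edges for strongly $k$-connected tournaments with all in- and out-degrees at least $26k+15$. A packing theorem of Zhou, Bang-Jensen, and Gao~\cite{zbg} gives $kn+2k\Delta+8k^2-10k$ edges for arc-connectivity when $k\geq2$, $n$ is large in terms of $k$ and $\Delta$, and $D$ is either an oriented graph or a digraph with all in- and out-degrees at least $2k+\Delta$.

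Our main result needs no such hypotheses. Put
\[
\psi(k,\Delta):=k\Delta+\tfrac18\max(2k-\Delta,0)^2 .
\]

\begin{THM}\label{thm:main}
There is an absolute constant $C$ such that the following hold for all integers $k,n\ge1$ and $\Delta\ge0$.
\begin{itemize}
\item[(1)] Every strongly $k$-connected $n$-vertex digraph $D$ with $\nd(D)\le\Delta$ has a strongly $k$-connected spanning subgraph whose number of edges is at most
\[
kn+\min\bigl\{\psi(k,\Delta)+C(k+\Delta),\ (2k+1250)(k+\Delta)\bigr\}.
\]
\item[(2)] Every strongly $k$-arc-connected $n$-vertex directed multigraph $D$ with $\nd(D)\le\Delta$ has a strongly $k$-arc-connected spanning subgraph with at most $kn+k\Delta+2k^2-k$ edges.
\end{itemize}
\end{THM}

\begin{REM}\
\begin{enumerate}
\item Part (2) proves Conjecture~\ref{conj}(2). Part (1) proves Conjecture~\ref{conj}(1) for $\Delta=O(k^2)$. For larger $\Delta$ it falls short of the conjecture by the term $C\Delta$.
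\item Proposition~\ref{prop:lower} shows that $kn+\psi(k,\Delta)-k/2-2$ edges may be needed in both parts. Thus (1) determines the excess over $kn$ up to a factor $1+O(1/k)$, uniformly in $\Delta$.
\item We obtain $C=2\cdot10^7$ and have not tried to optimise it. The second bound in (1) is included because it improves Theorem~\ref{thm:old} for every $k\ge2$.
\end{enumerate}
\end{REM}

The case $\Delta=0$ shows that the best function in Bang-Jensen's question is $g(k)=k^2/2+O(k)$.

\begin{COR}\label{cor:semi}
Every strongly $k$-connected $n$-vertex semicomplete digraph has a strongly $k$-connected spanning subgraph with at most $kn+k^2/2+Ck$ edges. Every strongly $k$-arc-connected $n$-vertex semicomplete directed multigraph has a strongly $k$-arc-connected spanning subgraph with at most $kn+2k^2-k$ edges.
\end{COR}

The proof of (1) borrows forward matchings and minimal paths from~\cite{kkks,kang}. From Cheriyan and Thurimella~\cite{ct} it takes the idea of first meeting the degree constraints and then bounding the remaining edges by a theorem of Mader. We work in a median order; see~\cite{ht}, and see~\cite{bm,gks} for connecting lemmas in such orders. The main new ingredients are a nearly optimal degree-constrained subgraph made of short edges, and a way of completing it with only $O(k+\Delta)$ further excess. The proof of (2) is an induction based on Mader's splitting-off theorem, a method used for other spanning subgraph problems in~\cite{bhky,zbg}. Its new step is an exchange lemma.

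\medskip
{\bf Organization of the paper.} Section~\ref{sec:prelim} collects notation and tools, and Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:idea} outlines the argument, and Section~\ref{sec:objects} constructs the objects it uses. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:conclude} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Throughout, $D$ has vertex set $V$ with $|V|=n$, it satisfies $\nd(D)\le\Delta$, and
\[
t:=k+\Delta .
\]

\subsection{Basic notions and lemmas}
A \emph{digraph} has no loops or parallel edges, but may have $2$-cycles. A \emph{directed multigraph} may also have parallel edges. A digraph is \emph{strongly $k$-connected} if it has more than $k$ vertices and stays strongly connected after fewer than $k$ vertices are deleted. A directed multigraph is \emph{strongly $k$-arc-connected} if at least $k$ edges enter every nonempty proper subset of its vertices. We call $D$ \emph{semicomplete} if $\nd(D)=0$.

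For sets $Y,Z$, which may overlap, $e_G(Y,Z)$ is the number of edges of $G$ with tail in $Y$ and head in $Z$. We write $N_G^-(Z)$ for the set of vertices outside $Z$ with an out-neighbour in $Z$, and define $N^+_G(Z)$ symmetrically. The least in- or out-degree in $G$ is $\delta^0(G)$. A \emph{matching} is a set of edges with distinct tails and distinct heads. For a function $c$ on $V$, let $c(U):=\sum_{v\in U}c(v)$. Finally, let
\[
\varphi=\varphi_k(D):=\max_{W\subseteq V}\bigl(k|W|-e_D(W,W)\bigr).
\]

\begin{LEM}\label{lem:phi}
$0\le \varphi\le\psi(k,\Delta)+k\le 2kt$.
\end{LEM}
\begin{proof}
A set of $w$ vertices spans at least $\max(0,w(w-1-\Delta)/2)$ edges. Maximising over real $w\geq 0$ gives $\varphi\le\psi(k,\Delta+1)\le\psi(k,\Delta)+k$. The other inequalities are immediate.
\end{proof}

The next lemma is the max-flow min-cut theorem for the usual bipartite network of $G$.

\begin{LEM}\label{lem:flow}
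Let $G$ be a digraph on $V$ and $c\colon V\to\mathbb Z_{\ge0}$. The largest number of edges in a subgraph $M$ of $G$ with $d_M^+(v),d_M^-(v)\le c(v)$ for all $v$ is
\[
c(V)-\max_{Y,Z\subseteq V}\bigl(c(Y\cap Z)-c(V\setminus(Y\cup Z))-e_G(Y,Z)\bigr).
\]
\end{LEM}

Suppose that $d^+_M,d^-_M\le c$ and that $M$ has at least $c(V)-m$ edges. To \emph{fill} $M$ is to add, for each vertex $v$, a further $c(v)-d^-_M(v)$ edges entering $v$ and $c(v)-d^+_M(v)$ edges leaving $v$. In the result every $v$ has in- and out-degree at least $c(v)$, and the number of edges is at most
\begin{equation}\label{eq:fill}
|E(M)|+2\bigl(c(V)-|E(M)|\bigr)\le c(V)+m .
\end{equation}

\subsection{Minimally connected digraphs}
We use the following classical results.

\begin{THM}[Mader~\cite{mader85}; see also~\cite{ct}]\label{thm:forest}
Let $G$ be a strongly $k$-connected digraph. Let $F$ be the set of edges $uv$ such that $d^+_G(u)>k$, $d^-_G(v)>k$, and $G-uv$ is not strongly $k$-connected. Then the bipartite graph on two copies of $V(G)$ with edge set $\{u'v'':uv\in F\}$ is a forest.
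\end{THM}

\begin{THM}[Mader~\cite{mader74,mader82}]\label{thm:split}
Let $G$ be an edge-minimal strongly $k$-arc-connected directed multigraph with at least two vertices. Then some vertex $v$ has in- and out-degree $k$. The edges at $v$ can be labelled $x_iv$ and $vy_i$ $(1\le i\le k)$ so that $G-v+\{x_iy_i:1\le i\le k\}$, with loops discarded, is strongly $k$-arc-connected.
\end{THM}

\begin{THM}[Edmonds~\cite{edmonds}]\label{thm:edmonds}
If at least $k$ edges of a directed multigraph enter every nonempty set not containing the vertex $r$, then there are $k$ edge-disjoint spanning out-trees rooted at $r$.
\end{THM}

The following consequence of Theorem~\ref{thm:forest} is essentially from~\cite{ct}.

\begin{COR}\label{cor:ct}
Let $D$ be a strongly $k$-connected digraph.
\begin{itemize}
\item[(1)] Let $H$ be a spanning subgraph with $\delta^0(H)\ge k$, and suppose that $H\cup D[U]$ is strongly $k$-connected. Then $H$ can be made strongly $k$-connected by adding at most $2|U|$ edges of $D$.
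\item[(2)] $D$ has a strongly $k$-connected spanning subgraph with at most $kn+\varphi+2n$ edges.
\end{itemize}
\end{COR}
\begin{proof}
For (1), add a minimal sufficient set of edges of $D[U]$. By Theorem~\ref{thm:forest} these edges form a forest on two copies of $U$. For (2), Lemma~\ref{lem:flow} with $c\equiv k$ gives a subgraph with all in- and out-degrees at most $k$ and with at least $kn-\varphi$ edges. Fill it and apply (1) with $U=V$.
\end{proof}

\subsection{Median orders}
An edge is \emph{forward} in a linear order of $V$ if its tail precedes its head. A \emph{median order} is one with the most forward edges. We fix a median order of the digraph $D$ and identify $V$ with $[1,n]$ accordingly. Reversing both the order and all edges gives a median order again, and ``by symmetry'' refers to this operation.

\begin{LEM}\label{lem:median}
The following hold.
\begin{itemize}
\item[(1)] If $i<j$, then within $[i,j]$ the vertex $i$ has at least $(j-i-\Delta)/2$ out-neighbours and the vertex $j$ has at least $(j-i-\Delta)/2$ in-neighbours.
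\item[(2)] Let an interval $J$ be split into an initial part $J_1$ and a final part $J_2$, and let $Y,Z\subseteq J$ be disjoint. Then
\[
|Y\cap J_1|\,|Z\cap J_2|\le\bigl(|J\setminus(Y\cup Z)|+\Delta\bigr)|J|+2e_D(Y,Z).
\]
\end{itemize}
\end{LEM}
\begin{proof}
(1) Moving $i$ to just after $j$ gains nothing, so $i$ has at least as many out-neighbours as in-neighbours in $[i,j]$. It has at least $j-i-\Delta$ neighbours there. The statement for $j$ is symmetric.

(2) Reorder $J$ as $Z$, $J\setminus(Y\cup Z)$, $Y$, keeping the order inside each part. The pairs meeting $J\setminus(Y\cup Z)$ lose at most $|J\setminus(Y\cup Z)|\,|J|$ forward edges. The only other pairs that change order are those with $y\in Y$, $z\in Z$ and $y<z$. There are at least $|Y\cap J_1|\,|Z\cap J_2|$ of these, and at most $\Delta|J|$ of them are non-adjacent. An adjacent such pair gains one forward edge if $yz\notin E(D)$, and loses at most one otherwise. The total gain cannot be positive, which gives the inequality.
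\end{proof}

\begin{LEM}\label{lem:spread}
Let $J=[i,j]$ with $j-i\ge50t$, and let $j\in Z_0\subseteq Z_1\subseteq\dots\subseteq Z_{51}\subseteq J$. Suppose that for each $s\le50$, fewer than $k$ vertices of $J\setminus Z_{s+1}$ have an out-neighbour in $Z_s$. Then $i$ has an out-neighbour in $Z_{51}$.
\end{LEM}
\begin{proof}
Suppose not. Let $m:=|J|>50t$, and split $J$ into halves $J_1,J_2$ of size at least $(m-1)/2$. By Lemma~\ref{lem:median}(1), $i$ has at least $(m-3)/4-\Delta/2\ge m/5+k$ out-neighbours in $J_1$, and $j$ has at least that many in-neighbours in $J_2$. Hence $|J_1\setminus Z_{51}|\ge m/5+k$ and $|Z_1\cap J_2|\ge m/5$.

Choose $s\in[1,50]$ with $|Z_{s+1}\setminus Z_s|\le m/50$. Let $Y$ consist of the vertices of $J\setminus Z_{s+1}$ with no out-neighbour in $Z_s$. Then $|Y\cap J_1|\ge m/5$ and $|J\setminus(Y\cup Z_s)|\le m/50+k$. Lemma~\ref{lem:median}(2), applied to $Y$ and $Z_s$, gives $m^2/25\le(m/50+t)m$. Thus $m\le50t$, a contradiction.
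\end{proof}

\begin{COR}\label{cor:far}
Let $J=[i,j]$ with $j-i\ge50t$, and let $S\subseteq V\setminus\{i,j\}$ with $|S|<k$. Then $D[J]-S$ contains a path from $i$ to $j$.
\end{COR}
\begin{proof}
In Lemma~\ref{lem:spread}, let every $Z_s$ be the set of vertices that reach $j$ in $D[J]-S$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

We use the three-part construction of~\cite{bhy,kang}, with a different middle part.

\begin{PROP}\label{prop:lower}
For $n\ge5k+\Delta+3$ there is a strongly $k$-connected $n$-vertex oriented graph $D$ with $\nd(D)\le\Delta$ in which every spanning subgraph $H$ with $\delta^0(H)\ge k$ has at least $kn+\psi(k,\Delta)-k/2-2$ edges.
\end{PROP}
\begin{proof}
Let $j^*:=\max(2k-\Delta,0)/4$, $j:=\lfloor j^*\rfloor$ and $w:=\Delta+1+2j$. On $W:=\mathbb Z_w$, put an edge from each $i$ to each of $i+1,\dots,i+j$. This gives $jw$ edges, and each vertex has $\Delta$ non-neighbours in $W$. Since $n-w\ge4k+2$, we may split the other vertices into sets $A$ and $B$ that carry strongly $k$-connected tournaments. Add all edges from $A$ to $W$, from $W$ to $B$, and from $A$ to $B$. Then reverse $k$ vertex-disjoint edges between $A$ and $B$.

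After fewer than $k$ vertices are deleted, both tournaments remain strongly connected and are still joined in both directions. Every remaining vertex of $W$ has an in-neighbour in $A$ and an out-neighbour in $B$. So $D$ is strongly $k$-connected.

Sum the in-degrees in $H$ over $A\cup W$ and the out-degrees in $H$ over $B\cup W$. The total is at least $k(n+w)$. Only edges inside $W$ and reversed edges are counted twice. Hence
\[
|E(H)|\ge k(n+w)-jw-k=kn+\psi(k,\Delta)-2(j^*-j)^2-j,
\]
and the claim follows since $j\le k/2$.
\end{proof}

\section{Brief idea of the proof of Theorem~\ref{thm:main}}\label{sec:idea}

For (1), we join the last $k$ vertices of the median order to the first $k$ by disjoint paths. We then raise the degrees to $k-2$ using short edges, that is, edges whose ends are within distance $O(t)$ in the order. This step has excess $\varphi$. To achieve this value we allow backward as well as forward edges.

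Backward edges may create sets $Z$ with fewer than $k$ in-neighbours. Two matchings of long forward edges deal with them. If a short edge enters the first vertex of $Z$ from inside $Z$, then its tail has two long edges coming from outside $Z$, which more than make up for it. As a result, every such set meets a fixed exceptional set of $O(t)$ vertices. We then remove the exceptions at a constant cost each.

For (2), we split off a vertex $v$, apply induction, and put $v$ back by routing $k$ edges through it. Let $A$ and $B$ be the sets of in- and out-neighbours of $v$ that are still available. Every edge can be replaced by a path from $A$ through $v$ to $B$, except perhaps those in $k$ in-trees towards $A$ and $k$ out-trees from $B$. Since $A\cup B$ misses few vertices, these trees have only $kn+k\Delta+O(k^2)$ edges.

\section{Basic objects in the construction}\label{sec:objects}

In Sections~\ref{sub:paths}--\ref{sub:completion}, $D$ is a strongly $k$-connected digraph with $n\ge240t$.

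\subsection{Return paths}\label{sub:paths}
By Menger's theorem there are $k$ vertex-disjoint paths from $[n-k+1,n]$ to $[1,k]$. By taking shortcuts we make each path \emph{minimal}: no edge of $D$ goes from one of its vertices to a later one other than the next. Let $\cP$ be the union of these paths, and call its edges \emph{path edges}. The next observation is the one behind~\cite[Lemma~2.6]{kang}.

\begin{LEM}\label{lem:path}
Let $\cP\subseteq H\subseteq D$, $Z\subseteq V$ and $z\in Z\cap V(\cP)$. Suppose that $uz\in E(D)\setminus E(\cP)$ for every $u\in N^-_H(Z)$. Then $Z$ contains the initial vertex of the path of $\cP$ through $z$.
\end{LEM}
\begin{proof}
Otherwise, let $u$ be the last vertex before $z$ on this path that is not in $Z$. Then $u\in N^-_H(Z)$, so $uz$ is an edge of $D$ but not a path edge. This contradicts minimality.
\end{proof}

\subsection{Forward matchings}
The next lemma is essentially~\cite[Claim~3.2]{kkks}. It holds for every digraph with $\nd\le\Delta$ and every median order of it.

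\begin{LEM}\label{lem:matching}
Suppose that some edges are forbidden, with at most $r$ of them leaving and at most $r$ entering each vertex. Then there is a matching of at least $n-\Delta-2r-1$ forward edges, none of them forbidden.
\end{LEM}
\begin{proof}
Let the largest such matching have $n-m$ edges, where we may assume $m\ge1$. By K\H onig's theorem there are sets $Y,Z$ with $|Y|+|Z|=n+m$ and with no allowed forward edge from $Y$ to $Z$. Take a minimal interval $I$ with $|Y\cap I|+|Z\cap I|\ge|I|+m$. Its first and last vertices lie in $Y\cap Z$. By Lemma~\ref{lem:median}(1), both $I\setminus Z$ and $I\setminus Y$ have at least $(|I|-1-\Delta)/2-r$ vertices. Hence $m\le\Delta+2r+1$.
\end{proof}

\subsection{Short edges}
Put $\ell:=1250t$ and $\lambda:=4\ell$. The \emph{length} of an edge $uv$ is $|u-v|$, and the edge is \emph{short} if its length is at most $\lambda$. Let $D_0$ be the spanning subgraph of $D$ formed by the short edges that are not path edges.

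\begin{LEM}\label{lem:short}
Let $c\colon V\to\mathbb Z$ satisfy $k/2\le c(v)\le k-1$ for all $v$. Then $D_0$ has a subgraph $M$ with $d^+_M(v),d^-_M(v)\le c(v)$ for all $v$ and with at least $c(V)-\varphi$ edges.
\end{LEM}
\begin{proof}
Note that $k\ge2$. Fix $Y,Z\subseteq V$, and put $W:=Y\cap Z$ and $K:=V\setminus(Y\cup Z)$. For an interval $J$, let
\[
f(J):=c(W\cap J)-c(K\cap J)-e_{D_0}(Y\cap J,Z\cap J).
\]
By Lemma~\ref{lem:flow} it suffices to show that $f(V)\le\varphi$. Suppose not, and let $I=[a,b]$ be a minimal interval with $f(I)>\varphi$.

Any set $U$ spans at most $|U|$ path edges. So if $|J|\le\lambda$, then
\[
f(J)\le k|W\cap J|-e_D(W\cap J,W\cap J)\le\varphi.
\]
Hence $|I|>\lambda$. Moreover $f(I)>f(I\setminus\{a\})$, so $a\in W$ and $D_0$ has fewer than $k$ edges from $a$ to $Z\cap I$. Symmetrically, $b\in W$ and $D_0$ has fewer than $k$ edges from $Y\cap I$ to $b$.

Let $J\subseteq I$ be a nonempty interval with $|J|\le\lambda$, and write $w:=|W\cap J|$ and $e:=e_{D_0}(Y\cap J,Z\cap J)$. The function $f$ is subadditive on disjoint intervals, and it is at most $\varphi$ on each of the two parts of $I\setminus J$. Therefore $f(J)>-\varphi\ge-2kt$, and so
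\[
\tfrac k2|K\cap J|+e<(k-1)w+2kt .
\]
Since $e\ge w(w-1-\Delta)/2-w$, we get $w(w-1-\Delta-2k)<4kt$, which forces $w<4t$. Thus
\begin{equation}\label{eq:window}
|W\cap J|<4t,\qquad |K\cap J|<12t,\qquad e<6kt .
\end{equation}

Let $Y':=Y\setminus Z$ and $Z':=Z\setminus Y$. Split $I\setminus\{a,b\}$ into consecutive intervals $J_1,\dots,J_m$, where $m\ge2$ and $\ell\le|J_i|\le2\ell$. We claim that $|Y'\cap J_i|\ge\ell/3$ for every $i$.

The vertex $a$ has at least $(\ell-\Delta)/2$ out-neighbours in $J_1$. At most $k$ of them are in $Z$, counting a possible path edge, and fewer than $12t$ are in $K$. Hence $|Y'\cap J_1|\ge\ell/2-13t\ge\ell/3$.

Now suppose that the claim holds for some $i<m$, and let $J:=J_i\cup J_{i+1}$. By Lemma~\ref{lem:median}(2) and~\eqref{eq:window},
\[
\tfrac\ell3\,|Z'\cap J_{i+1}|\le(16t+\Delta)|J|+2(6kt+|J|)\le29t|J|\le116t\ell .
\]
So $|Z'\cap J_{i+1}|\le348t$, and $|Y'\cap J_{i+1}|\ge\ell-364t\ge\ell/3$. This proves the claim.

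The last step also shows that $|Z'\cap J_m|\le348t<\ell/3$. But the argument used for $a$, applied symmetrically to $b$, gives $|Z'\cap J_m|\ge\ell/3$. This is a contradiction.
\end{proof}

\subsection{Completions}\label{sub:completion}
Let $H$ be a spanning subgraph of $D$. A set $X$ is \emph{in-exceptional} for $H$ if $|N^-_H(Z)|\ge k$ for every nonempty $Z\subseteq V\setminus X$. \emph{Out-exceptional} sets are defined in the same way with $N^+_H$. Put
\[
R:=[60t+1,60t+k],\qquad L:=[1,120t].
\]

\begin{LEM}\label{lem:root}
Suppose that $\delta^0(H)\ge k$ and that $X$ is in-exceptional for $H$. Then we can add at most $52|X|+120t$ edges of $D$ to $H$ so that $R$ becomes in-exceptional.
\end{LEM}
\begin{proof}
For $H\subseteq G\subseteq D$ and $T\subseteq V$, let $\rho_{G,T}(Z):=|N^-_G(Z)|+|Z\cap T|$. This function is submodular in $Z$, because $|Z\cup N^-_G(Z)|$ is. Call the pair $(G,T)$ \emph{good} if $\rho_{G,T}(Z)\ge k$ for every nonempty $Z\subseteq V\setminus R$. For a good pair, if two intersecting subsets of $V\setminus R$ have value $k$, then so do their union and intersection.

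The pair $(H,X)$ is good. Indeed, if $Z\not\subseteq X$, then $\rho_{H,X}(Z)\ge|N^-_H(Z\setminus X)|\ge k$. If $Z\subseteq X$, then $\rho_{H,X}(Z)=|Z\cup N^-_H(Z)|>k$. We first add to $H$ all edges of $D$ with head in $L$. We then remove the elements of $X$ one at a time by means of the following claim.

\medskip\noindent
{\bf Claim.} \emph{Let $(G,T)$ be good, let $x\in T$, and suppose that $G$ contains every edge of $D$ with head in $L$. Then we can add at most $52$ edges of $D$ to $G$ to obtain a good pair $(G',T\setminus\{x\})$.}
\medskip

For $G\subseteq G'\subseteq D$, call $Z\subseteq V\setminus R$ \emph{tight in $G'$} if $x\in Z$ and $\rho_{G',T}(Z)=k$. Such a set has $|N^-_{G'}(Z)|<k$. It is also tight in every graph between $G$ and $G'$, with the same in-neighbours. If there are tight sets in $G'$, then there is a least one and a largest one. We need a graph $G'$ with no tight set, so assume that $G$ has one.

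Let $G_0:=G$. As long as $G_s$ has a tight set, let $Z_s$ be the least one, and obtain $G_{s+1}$ from $G_s$ by adding all edges of $D$ with head in $Z_s$. Then $Z_0\subseteq Z_1\subseteq\cdots$.

We show that $Z_{52}$ does not exist. Since $D$ is strongly $k$-connected and $Z_0\cap R=\emptyset$, we have $|N^-_D(Z_0)|\ge k$. So $Z_0\not\subseteq L$, and we may pick $j\in Z_0\setminus L$. Suppose that $Z_{52}$ exists. For $s\le51$, every vertex outside $Z_{s+1}$ with an out-neighbour in $Z_s$ in $D$ belongs to $N^-_{G_{s+1}}(Z_{s+1})$, which has fewer than $k$ elements. For each $i\in R$, Lemma~\ref{lem:spread} applied to the sets $Z_s\cap[i,j]$ shows that $i$ has an out-neighbour in $Z_{51}$. Hence $R\subseteq N^-_{G_{52}}(Z_{52})$, which is impossible as $|R|=k$.

Now start from $G'=G$ and repeat the following step while $G'$ has a tight set. Let $Z^*$ be the largest tight set in $G'$, and let $s$ be the largest index with $Z_s\subseteq Z^*$. Then $Z^*$ is not tight in $G_{s+1}$. So $D$ has an edge $uw$ with $w\in Z_s$ and $u\notin Z^*\cup N^-_{G'}(Z^*)$, and we add this edge to $G'$. Any set that is still tight lies in $Z^*$. It cannot contain $w$, since it would then have gained the in-neighbour $u$. Thus $s$ decreases at each step, and we stop after at most $52$ steps. This proves the claim.

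\medskip
We arrive at a good pair $(G,\emptyset)$ in which at most $52|X|$ edges of $G$ outside $H$ have their head outside $L$. Delete edges of $G$ outside $H$ for as long as the pair stays good. It remains to show that at most one such edge now enters each vertex $w\in L$.

Suppose that two such edges $uw$ and $u'w$ remain. Since $uw$ cannot be deleted, there is a set $Z\subseteq V\setminus R$ with $w\in Z$, $u\notin Z$ and $|N^-_G(Z)|=k$, such that $uw$ is the only edge from $u$ to $Z$. Let $Z'$ be the corresponding set for $u'w$, and let $Z'':=Z\cap Z'$. Then $|N^-_G(Z'')|=k$. As $d^-_G(w)\ge k+2$, we have $Z''\ne\{w\}$. But
\[
N^-_G(Z''\setminus\{w\})\subseteq\bigl(N^-_G(Z'')\setminus\{u,u'\}\bigr)\cup\{w\},
\]
and the right-hand side has $k-1$ elements. This contradicts the goodness of $(G,\emptyset)$.
\end{proof}

\begin{PROP}\label{prop:complete}
Let $H$ be a spanning subgraph of $D$ with $\cP\subseteq H$ and $\delta^0(H)\ge k$. Let $X^-$ be in-exceptional and $X^+$ out-exceptional for $H$. Then $H$ can be made strongly $k$-connected by adding at most $52(|X^-|+|X^+|)+720t$ edges of $D$.
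\end{PROP}
\begin{proof}
Let $R'$ and $L'$ be the images of $R$ and $L$ under $i\mapsto n+1-i$. By Lemma~\ref{lem:root} and symmetry, adding at most $52(|X^-|+|X^+|)+240t$ edges gives a graph $H'$ for which $R$ is in-exceptional and $R'$ is out-exceptional. By Corollary~\ref{cor:ct}(1), it suffices to show that $H'\cup D[L\cup L']$ is strongly $k$-connected.

Let $|S|<k$ and $u,v\in V\setminus S$. The vertices of $H'-S$ that cannot be reached from $R\setminus S$ form a set disjoint from $R$ whose in-neighbours all lie in $S$. This set is therefore empty, so some $r\in R\setminus S$ reaches $v$ in $H'-S$. Symmetrically, $u$ reaches some $r'\in R'\setminus S$. Some path of $\cP$ avoids $S$; say it runs from $p'\in[n-k+1,n]$ to $p\in[1,k]$. By Corollary~\ref{cor:far}, $r'$ reaches $p'$ in $D[L']-S$, and $p$ reaches $r$ in $D[L]-S$. Together these give a walk from $u$ to $v$ that avoids $S$.
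\end{proof}

\subsection{Exchanges}
The last lemma is used only for arc-connectivity. Loops are allowed in it, and they enter no set.

\begin{LEM}\label{lem:exchange}
Let $G$ be a strongly $k$-arc-connected directed multigraph on $U$, and let $A,B\subseteq U$ be nonempty. There is a set $E_0$ of at most $k|U|+k|U\setminus(A\cup B)|$ edges with the following property. For every edge $e\notin E_0$ of $G$, there are $a\in A$ and $b\in B$ such that replacing $e$ by a new edge $ab$ leaves $G$ strongly $k$-arc-connected.
\end{LEM}
\begin{proof}
Contract $B$ to a root and apply Theorem~\ref{thm:edmonds}. This gives a set $E_B$ of $k|U\setminus B|$ edges, at least $k$ of which enter each nonempty subset of $U\setminus B$. Reversing directions, there is a set $E_A$ of $k|U\setminus A|$ edges, at least $k$ of which leave each nonempty subset of $U\setminus A$. The set $E_0:=E_A\cup E_B$ satisfies the size bound.

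Let $e\notin E_0$, and let $\mathcal X$ be the family of sets that are entered by exactly $k$ edges of $G$, one of which is $e$. We need an edge $ab$ that enters every member of $\mathcal X$. If $\mathcal X$ is empty, any $a$ and $b$ will do. Otherwise, $\mathcal X$ is closed under union and intersection by submodularity, so it has a least member $X_1$ and a largest member $X_2$.

If $X_1$ were disjoint from $B$, then all $k$ edges entering it would lie in $E_B$, although $e\notin E_B$. So there is $b\in B\cap X_1$. Likewise, if $U\setminus X_2$ were disjoint from $A$, then $e$ would lie in $E_A$. So there is $a\in A\setminus X_2$. The edge $ab$ enters every member of $\mathcal X$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

Part (1) of Theorem~\ref{thm:main} follows from Lemma~\ref{lem:phi} and the next two theorems. The first applies Proposition~\ref{prop:complete} to linkage structures like those of~\cite{kkks,kang}.

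\begin{THM}\label{thm:explicit}
Every strongly $k$-connected digraph $D$ has a strongly $k$-connected spanning subgraph with at most $kn+(2k+1250)t$ edges.
\end{THM}

\begin{THM}\label{thm:sharp}
Every strongly $k$-connected digraph $D$ has a strongly $k$-connected spanning subgraph with at most $kn+\varphi_k(D)+1.93\cdot10^7\,t$ edges.
\end{THM}

If $n<240t$, both follow from Corollary~\ref{cor:ct}(2) and Lemma~\ref{lem:phi}. So in their proofs we assume $n\ge240t$, and take $\cP$ as in Section~\ref{sub:paths}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $U_1:=V\setminus V(\cP)$ and $U_2:=V(\cP)$. Put $c:=k$ on $U_1$ and $c:=k-1$ on $U_2$. Give each $D[U_i]$ a median order of its own.

By repeated use of Lemma~\ref{lem:matching}, choose $k$ disjoint forward matchings in $D[U_1]$ and $k-1$ disjoint forward matchings in $D[U_2]$, avoiding path edges. Their union $M$ has at least
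\[
c(V)-\sum_{j=1}^{k}(\Delta+2j-1)-\sum_{j=1}^{k-1}(\Delta+2j+1)\ge c(V)-2kt
\]
edges. Let $X^-$ consist of the first $2k+\Delta$ vertices of each of the two orders and the initial vertices of $\cP$. Define $X^+$ symmetrically. Then $|X^-|,|X^+|\le5t$.

Fill $M$ without using path edges. By Lemma~\ref{lem:median}(1), we can do this so that each $v\in U_i\setminus X^-$ is entered by $c(v)$ forward edges of $D[U_i]$, and each $v\in U_i\setminus X^+$ is left by $c(v)$ such edges. Add $\cP$, and add one more edge at each end of each path to raise its degree to $k$. The resulting graph $H$ has $\delta^0(H)\ge k$, and by~\eqref{eq:fill} it has at most $kn+2kt+k$ edges.

Suppose that a nonempty set $Z\subseteq V\setminus X^-$ has $|N^-_H(Z)|<k$. If $Z$ met $U_1$, then the first vertex of $Z\cap U_1$ would have $k$ in-neighbours outside $Z$. So $Z\subseteq U_2$. The first vertex of $Z$ in the order of $U_2$ is entered from outside $Z$ by $k-1$ edges that are not path edges, and their tails make up all of $N^-_H(Z)$. By Lemma~\ref{lem:path}, $Z$ contains an initial vertex of $\cP$, a contradiction.

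Thus $X^-$ is in-exceptional, and symmetrically $X^+$ is out-exceptional. Proposition~\ref{prop:complete} adds at most $1240t$ edges, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Theorem~\ref{thm:explicit} we may assume $k\ge6$. Put $c(v):=k-3$ for $v\in V(\cP)$ and $c(v):=k-2$ otherwise. Let $M$ be given by Lemma~\ref{lem:short}.

Next we choose two matchings of long edges. Forbid the path edges and the forward edges of length at most $2\lambda$. Lemma~\ref{lem:matching} with $r=2\lambda+1$ gives a forward matching $F_1$. Now forbid in addition every edge $uw$ such that
\begin{itemize}
\item[(i)] $uw'\in F_1$ for some $w'$ with $|w-w'|\le\lambda$, or
\item[(ii)] $u'w\in F_1$ for some $u'$ with $|u-u'|\le\lambda$.
\end{itemize}
Lemma~\ref{lem:matching} with $r=6\lambda+3$ gives a forward matching $F_2$, which is disjoint from $F_1$.

Let $X$ consist of the first $\lambda$ and the last $\lambda$ vertices, together with all vertices that lack an entering or a leaving edge in $F_1$ or in $F_2$. Then
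\[
|X|\le2\lambda+2(\Delta+4\lambda+3)+2(\Delta+12\lambda+7)\le35\lambda .
\]

Fill $M$ without using path edges. By Lemma~\ref{lem:median}(1), we can do this so that each $v\notin X$ is entered by $c(v)$ edges of $D_0$ and left by $c(v)$ edges of $D_0$. Add $\cP$, $F_1$ and $F_2$. Now all in- and out-degrees are at least $k$ outside $X$ and at least $k-3$ in $X$. Adding at most $6|X|$ further edges gives a graph $H$ with $\delta^0(H)\ge k$. Since $c(V)+|E(\cP)|\le(k-2)n$, we obtain from~\eqref{eq:fill} that
\[
|E(H)|\le kn+\varphi+6|X| .
\]

We claim that $X$ is in-exceptional for $H$. Let $Z\subseteq V\setminus X$ be nonempty, and let $z$ be its first vertex. Let $Q$ be a set of $c(z)$ tails of edges of $H\cap D_0$ entering $z$. Then $Q\subseteq[z-\lambda,z+\lambda]$, and $Q':=(Q\cap Z)\cup\{z\}$ lies in $[z,z+\lambda]$.

Each vertex of $Q'$ is entered by one edge of $F_1$ and one edge of $F_2$. The tails of these $2|Q'|$ edges are distinct, because $F_1$ and $F_2$ are matchings and $F_2$ has no edge satisfying (i). The edges are forward and have length more than $2\lambda$, so their tails all precede $z-\lambda$. In particular, these tails lie outside $Z\cup Q$. Therefore
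\[
|N^-_H(Z)|\ge|Q\setminus Z|+2|Q'|=c(z)+2+|Q\cap Z| .
\]
Suppose that $|N^-_H(Z)|<k$. Then $z\in V(\cP)$, $Q\cap Z=\emptyset$, and $N^-_H(Z)$ consists of $Q$ and the tails of the two edges of $F_1\cup F_2$ entering $z$. None of the edges from these vertices to $z$ is a path edge. By Lemma~\ref{lem:path}, $Z$ contains a vertex of $[n-k+1,n]\subseteq X$, a contradiction. This proves the claim.

By symmetry, with (ii) in place of (i), the set $X$ is also out-exceptional. Proposition~\ref{prop:complete} now gives a strongly $k$-connected spanning subgraph with at most $kn+\varphi+110|X|+720t$ edges. Since $|X|\le175000t$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(2)}]
Put $m:=k\Delta+2k^2-k$. We use induction on $n$, the case $n=1$ being trivial. Apply Theorem~\ref{thm:split} to an edge-minimal strongly $k$-arc-connected spanning subgraph of $D$. We obtain a vertex $v$ and $k$ edge-disjoint walks $x_ivy_i$.

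Let $U:=V\setminus\{v\}$. Let $D'$ be the whole of $D-v$ together with new edges $x_iy_i$ for those $i$ with $x_i\neq y_i$. Then $D'$ is strongly $k$-arc-connected and $\nd(D')\le\Delta$. By induction, $D'$ has a strongly $k$-arc-connected spanning subgraph with at most $k|U|+m$ edges.

Call a directed multigraph $G$ on $U$, possibly with loops, \emph{admissible} if the following hold.
\begin{itemize}
\item $G$ is strongly $k$-arc-connected and has at most $k|U|+m$ edges.
\item $G$ consists of a subgraph of $D-v$ and at most $k$ \emph{marked} edges. Each marked edge $xy$ represents a walk $xvy$ in $D$, and these walks are edge-disjoint.
\end{itemize}
We have just seen that an admissible $G$ exists. Choose one with the largest number $j$ of marked edges. We claim that $j=k$.

Suppose that $j<k$. Let $A$ be the set of tails of the edges of $D$ that enter $v$ and lie on none of the $j$ walks. Let $B$ be the set of heads of the edges that leave $v$ and lie on none of them. Both sets are nonempty, since $v$ has in- and out-degree at least $k$. Any edge $ab$ with $a\in A$ and $b\in B$ can serve as a further marked edge. So the choice of $G$ forces $|E(G)|=k|U|+m$.

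A vertex of $U\setminus(A\cup B)$ is either a non-neighbour of $v$ or an end of a marked edge. Hence there are at most $\Delta+2(k-1)$ such vertices, and the set $E_0$ of Lemma~\ref{lem:exchange} satisfies
\[
|E_0|+j\le k|U|+k\Delta+2k(k-1)+(k-1)=k|U|+m-1 .
\]
So some unmarked edge of $G$ lies outside $E_0$. By Lemma~\ref{lem:exchange}, we can replace it by a marked edge $ab$ with $a\in A$ and $b\in B$. The result is admissible and has $j+1$ marked edges, a contradiction.

Thus $j=k$. Replace each marked edge by its walk. This gives a spanning subgraph $H$ of $D$ with at most $k|U|+m+k=kn+m$ edges. Exactly $k$ edges of $H$ enter $\{v\}$, and exactly $k$ enter $U$. For any other nonempty proper subset $X$ of $V$, the set $X\cap U$ is a nonempty proper subset of $U$. Each edge of $G$ entering $X\cap U$ gives rise to its own edge of $H$ entering $X$. Hence $H$ is strongly $k$-arc-connected.
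\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

\subsection{The remaining part of Kang's conjecture}
We have not proved Conjecture~\ref{conj}(1) when $\Delta$ is much larger than $k^2$. By Theorem~\ref{thm:sharp}, the conjectured bound does hold whenever $\varphi_k(D)\le(k-C)\Delta+O(k^2)$. So for large $k$ the only difficult digraphs are those with a set $W$ for which $k|W|-e_D(W,W)$ is close to its largest possible value. The argument for arc-connectivity does not carry over directly, because deleting the single vertex $v$ destroys all $k$ marked edges at once.

\subsection{Exact bounds and algorithms}
For tournaments, the best excess over $kn$ lies between $\binom k2$ and $k^2/2+O(k)$ for vertex-connectivity, and between $\binom k2$ and $2k^2-k$ for arc-connectivity. In the second case, a conjecture of Bang-Jensen, Huang, and Yeo~\cite{bhy} would imply that it is exactly $\binom k2$. It is natural to ask whether the same value is correct in the first case. Finally, our proof of Theorem~\ref{thm:main}(1) uses a median order, so unlike the proof in~\cite{kang} it does not, as written, give a polynomial-time algorithm.

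\end{document}
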